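\documentclass[a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Con}{\textsc{Con}}
\newcommand{\Equ}{\textsc{Equ}}
\newcommand{\MCon}{\textsc{MCon}}
\newcommand{\MEqu}{\textsc{MEqu}}
\newcommand{\pclass}{\mathrm{P}}
\newcommand{\npclass}{\mathrm{NP}}
\newcommand{\conp}{\mathrm{coNP}}
\newcommand{\Nz}{\mathbb{N}_0}
\newcommand{\core}{\mathsf{core}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\title{Subsequences With Multiplicities:\\ Containment Is Hard Even Without Gap Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given strings $w,w'$ and an integer $k$, containment with multiplicities asks whether every string of length $k$ occurs as a subsequence of $w'$ at least as often as it does in $w$. Day, Kosche, Manea and Schmid left open whether this can be decided in polynomial time for classical subsequences. We prove that the problem is $\conp$-complete over a binary alphabet. It is even $\npclass$-hard to tell containment from a violation by a factor $2^{|ww'|^\delta}$, for some $\delta>0$. We also determine the complexity of containment and equivalence, with and without multiplicities, for every fixed length constraint on the gaps and every fixed alphabet with at least two letters.
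\end{abstract}

\section{Introduction}

A string $p$ can be embedded into a string $w$ as a subsequence in many ways, and we write $|w|_p$ for the number of these ways. For example, the strings $00,01,10,11$ have $1,2,2,1$ embeddings into $w=0110$. They have $3,2,4,1$ embeddings into $10010$, so this string contains each of them at least as often as $w$ does, although it does not contain $w$ itself. They have $1,1,5,3$ embeddings into $11010$, which therefore contains all length-$2$ subsequences of $w$, but contains $01$ too rarely.

This paper is about the complexity of such comparisons. There are four basic ones: the length-$k$ subsequences of two strings can be compared for equality or for containment, and as sets or as multisets. For classical subsequences, three of the four are known to be solvable in polynomial time. We settle the fourth.

\textbf{Motivation for Our Setting.} Day, Kosche, Manea and Schmid~\cite{DKMS} showed that comparing sets of subsequences becomes intractable once the gaps of the embeddings are constrained. They also showed that counting embeddings can remove this difficulty: equality of the multisets is decidable in polynomial time for all polynomial-time gap constraints. For containment of the multisets, they left even the unconstrained case open (see the last paragraph of their appendix \emph{Special Variants}).

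Neither of the two available methods applies to that case. Sets of classical subsequences are compared through leftmost embeddings, which say nothing about counts. Multisets are tested for equality by linear algebra, which does not detect inequalities. On the other hand, the reductions of~\cite{DKMS} rely on upper bounds on the gaps to keep their gadgets apart, and an unconstrained embedding can move freely from one gadget to a later one.

\textbf{Related Work.} Equality of the sets of subsequences of length at most $k$ is Simon's congruence, which can be tested in linear time~\cite{GKKMS}. Equality of the multisets is $k$-binomial equivalence~\cite{RS}. Freydenberger et al.~\cite{FGKMR} decide it in polynomial time using Tzeng's algorithm~\cite{Tzeng}. The survey~\cite{Survey} covers both settings.

The hardness results of~\cite{DKMS} for sets hold over three letters with all gap lengths in $[1,5]$, and over two letters with a mixture of the constraints $(0,0)$ and $(3,9)$. Later work treats bounded ranges~\cite{KKMP} and the matching problem for more general gap constraints~\cite{MRS,AMRS}. Inequalities between weighted automata are known to be hard, even under strong restrictions~\cite{Daviaud,BS}. Those results do not transfer to our problem, since an automaton that counts subsequences has no freely chosen weights or transitions.

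\textbf{Subsequences With Multiplicities.} Fix a length constraint $(\ell,u)$, where $\ell\in\Nz$ and $\ell\le u\le\infty$, and let $|w|_p$ count only the embeddings all of whose gaps have length between $\ell$ and $u$. Classical subsequences are the case $(0,\infty)$. For given $w,w'\in\Sigma^*$ and $k$, we consider:
\begin{itemize}
\item \emph{containment with multiplicities} $\MCon$: is $|w|_p\le|w'|_p$ for all $p\in\Sigma^k$?
\item \emph{equivalence with multiplicities} $\MEqu$: is $|w|_p=|w'|_p$ for all $p\in\Sigma^k$?
\item \emph{containment} $\Con$ and \emph{equivalence} $\Equ$: the same two questions for the sets of all $p\in\Sigma^k$ with positive count.
\end{itemize}

\textbf{Our Contribution.} Our main result is that $\MCon$ for classical subsequences is $\conp$-complete over a binary alphabet. This answers the question of~\cite{DKMS} negatively, unless $\pclass=\npclass$. The hardness is robust: the largest ratio $|w|_p/|w'|_p$ cannot be approximated within a factor $2^{|ww'|^\delta}$, even if every length-$k$ subsequence of $w$ is promised to occur in $w'$. The reduction does not keep its gadgets apart at all. It lets the embeddings drift, shows that they average over the gadgets almost uniformly, and encodes an $\npclass$-hard problem in that average.

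We then classify all four problems for every fixed length constraint. In particular, $\Con$ and $\Equ$ are $\conp$-complete over two letters for every single constraint with $\ell<u<\infty$, including $(0,1)$. This sharpens the results of~\cite{DKMS} for these two problems.

We do not classify universality for these constraints. We also make no progress on the best-known question about multiplicities, the $k$-deck problem, which asks how large $k$ must be for the multiset to determine the string (see~\cite{Angal}).

\section{Preliminaries}

Let $\Nz=\{0,1,2,\ldots\}$ and $[n]=\{1,\ldots,n\}$. A \emph{run} of a string is a maximal non-empty factor that consists of copies of one letter. An \emph{$(\ell,u)$-embedding} of $p\in\Sigma^k$ into $w$ is a map $e:[k]\to[|w|]$ with $w[e(i)]=p[i]$ for all $i\in[k]$ and $\ell+1\le e(i+1)-e(i)\le u+1$ for all $i\in[k-1]$. The constraint is always clear from the context, so we just speak of embeddings, and we call $p$ a \emph{pattern}.

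\textbf{Upper Bounds.} We may assume $k\le\max\{|w|,|w'|\}$, since otherwise all counts are zero. Given $p$, dynamic programming over the prefixes of $p$ and $w$ computes $|w|_p\le 2^{|w|}$ in polynomial time. Hence all four problems are in $\conp$. A pattern with a letter outside $\{0,1\}$ has no embedding into a binary string, so hardness for two letters implies hardness for every larger alphabet.

\textbf{Problems Used for Lower Bounds.} We use $3$-\textsc{Sat} and \textsc{Exact Cover}, both of which are $\npclass$-complete~\cite{Karp}. An instance of the latter consists of $U=\{0,\ldots,g-1\}$ and non-empty sets $S_1,\ldots,S_n\subseteq U$, where we may assume $n,g\ge2$. It asks whether some of these sets form a partition of $U$.

\section{Containment With Multiplicities for Unbounded Gaps}\label{sec:unbounded}

We state the main result for all constraints $(\ell,\infty)$. A reader interested only in classical subsequences can put $\ell=0$ throughout.

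\begin{theorem}\label{thm:main}
For every fixed constraint $(\ell,\infty)$, there are $\delta>0$ and a polynomial-time algorithm that transforms an instance of \textsc{Exact Cover} into strings $w,w'\in\{0,1\}^*$ and an integer $k$ with the following properties.
\begin{enumerate}
\item If there is no exact cover, then $|w|_p\le|w'|_p$ for all $p\in\{0,1\}^k$.
\item If there is an exact cover, then $|w|_p\ge2^{|ww'|^\delta}\,|w'|_p>0$ for some $p\in\{0,1\}^k$.
\item In both cases, $|w|_p>0$ implies $|w'|_p>0$ for all $p\in\{0,1\}^k$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof Sketch]
The string $w$ has $m$ ones and $w'$ has $m+Q$ ones. A pattern that uses all ones of $w$ is described by the numbers of zeros that it takes from the blocks between them. A group of $n$ such blocks, called a window, selects a multiset of the sets $S_i$.

An embedding of this pattern into $w'$ skips $Q$ ones, so it reaches the window with some shift between $0$ and $Q$. The shift modulo $2g$ chooses an element $v\in U$ and one of two tests. If $v$ is covered $\gamma$ times, then the first test multiplies the number of embeddings by $(4/3)^\gamma$ and the second by $(1/3)^\gamma$. The sum of these two numbers is smallest for $\gamma=1$. Thus the average over all shifts is smallest exactly for the exact covers.

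We use many windows, separated by long stretches of ones. Then most skips happen between the windows, and the shifts modulo $2g$ are almost independent and uniform. The small advantages of an exact cover in the individual windows therefore multiply.

It remains to control the patterns that omit a one of $w$. Such a pattern can also realise the shift $-1$ or the shift $Q+1$ for many of its zeros. At these shifts, we place blocks of zeros so long that $w'$ wins regardless of all other effects. The full proof is in Appendix~\ref{app:unbounded}.
\end{proof}

\begin{corollary}\label{cor:main}
For classical subsequences over a binary alphabet, $\MCon$ is $\conp$-complete. Moreover, unless $\pclass=\npclass$, there is $\delta>0$ such that no polynomial-time algorithm approximates
\[
\max\{\,|w|_p/|w'|_p \mid p\in\{0,1\}^k,\ |w|_p>0\,\}
\]
within a factor $2^{|ww'|^\delta}$, even on instances on which all these ratios are finite.
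\end{corollary}

The difference between the lengths of $w$ and $w'$ is essential here. For classical subsequences, the counts of all length-$k$ patterns in $w$ sum to $\binom{|w|}{k}$. So for $|w|=|w'|$, the problem $\MCon$ coincides with $\MEqu$ and is in $\pclass$.

\section{Analysis Problems for a Fixed Length Constraint}\label{sec:fixed}

We now turn to the complete classification.

\begin{theorem}\label{thm:classification}
For every fixed alphabet with at least two letters and every fixed constraint $(\ell,u)$, the four problems have the following complexity.
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
 & $\ell=u$ & $\ell<u<\infty$ & $u=\infty$\\
\hline
$\Con$, $\Equ$ & $\pclass$ & $\conp$-complete & $\pclass$\\
$\MCon$ & $\pclass$ & $\conp$-complete & $\conp$-complete\\
$\MEqu$ & $\pclass$ & $\pclass$ & $\pclass$\\
\hline
\end{tabular}
\end{center}
\end{theorem}

The polynomial-time entries are known from~\cite{DKMS} or follow from the arguments given there. The hard entry in the last column is Theorem~\ref{thm:main}. The hard entries in the middle column come from one further reduction.

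\begin{theorem}\label{thm:bounded}
Let $\ell<u<\infty$ be fixed. From a $3$-CNF formula, one can compute in polynomial time binary strings $w,w'$ and an integer $k$ with the following properties. If the formula is unsatisfiable, then $|w|_p\le|w'|_p$ for all $p\in\{0,1\}^k$. If it is satisfiable, then $|w|_p>0=|w'|_p$ for some $p\in\{0,1\}^k$.
\end{theorem}

\textbf{Proof Ideas.} As in~\cite{DKMS}, each clause gets a gadget that contains the assignments falsifying it. We encode a truth value by whether an embedding crosses a run of zeros with short steps or with long steps. A clause gadget differs from $w$ in the lengths of at most three runs. It therefore loses only a constant factor in the number of embeddings, and constantly many copies make up for this. The details are in Appendix~\ref{app:fixed}.

\appendix

\section{Proof Details Omitted From Section~\ref{sec:unbounded}}\label{app:unbounded}

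Throughout this section, the constraint is $(\ell,\infty)$, and $(U,S_1,\ldots,S_n)$ is an instance of \textsc{Exact Cover} with $|U|=g$.

\subsection{The Reduction}

We use the following parameters, all of which are polynomial in $ng$:
\begin{align*}
&q=2g, && t=8g(ng+8), && Q=t^2q^3,\\
&D=Q+3, && L=88nDQ, && m=(t+1)L+tnD,\\
&Z=(Q+4\ell+1)m, && k=m+Z, && B=8(\ell+1)^2k^2.
\end{align*}
We also put $b=4\ell(\ell+1)$ and $\Lambda_h=((t+1)L)^h/h!$ for $h\in\Nz$.

\textbf{Markers and Slots.} Let $\mu=0^\ell10^\ell$ and
\[
\langle x_0,\ldots,x_r\rangle=0^{x_0}\,\mu\,0^{x_1}\,\mu\cdots\mu\,0^{x_r}.
\]
The $j$-th displayed copy of $\mu$ is \emph{marker $j$}, and the displayed factor $0^{x_j}$ is \emph{slot $j$}. So marker $j$ lies between slots $j-1$ and $j$. We will use two facts. An embedding that uses the one of a marker uses none of its zeros. Also, if we choose only ones and zeros in slots, then the gap constraint can fail only between two zeros of the same slot.

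We split the indices $1,\ldots,m$ into consecutive intervals: spacer $0$, window $1$, spacer $1$, \ldots, window $t$, spacer $t$. Each \emph{spacer} has $L$ indices and each \emph{window} has $nD$ indices. For $s\in[t]$ and $i\in[n]$, the index
\[
j(s,i)=sL+(s-1)nD+(i-1)D+1
\]
lies in window $s$. The indices $j(s,i)$ and the index $0$ are called \emph{active}.

\textbf{The String $w$.} Let
\[
\Theta=\frac14\,(3B)^Z\,\Lambda_Q\,\Bigl(\frac56\Bigr)^t\Bigl(1+\frac1{8g}\Bigr)^t
\qquad\text{and}\qquad X=\lfloor\Theta^{1/Z}\rfloor .
\]
We set $w=\langle x_0,\ldots,x_m\rangle$, where $x_j=X$ if $j$ is active and $x_j=0$ otherwise.

We have $\Lambda_Q\ge(L/Q)^Q\ge4(6/5)^t$ and $\Lambda_Q\le m^Q\le2^Z$. Hence $(3B)^Z\le\Theta\le(6B)^Z$. Since $3B\ge2Z$, it follows that $\Theta<(X+1)^Z\le2X^Z$. Thus
\begin{equation}\label{eq:X}
3B\le X\le6B\qquad\text{and}\qquad \Theta/2\le X^Z\le\Theta .
\end{equation}

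\textbf{The String $w'$.} For $i\in[n]$ and $c\in\mathbb Z$, define
\[
\theta(i,c)=\begin{cases}
4/3&\text{if $c\equiv2v\pmod q$ for some $v\in S_i$},\\
1/3&\text{if $c\equiv2v+1\pmod q$ for some $v\in S_i$},\\
1&\text{otherwise}.
\end{cases}
\]
Let $H=2k|w|^4$, and note that $H\ge B\ge b$. We set $w'=\langle y_0,\ldots,y_{m+Q}\rangle$, where
\begin{itemize}
\item $y_0=3B$ and $y_{Q+1}=H$;
\item $y_{j+c}=3B\,\theta(i,c)$ for $j=j(s,i)$ and $0\le c\le Q$;
\item $y_{j-1}=y_{j+Q+1}=H$ for $j=j(s,i)$;
\item all other entries are $b$.
\end{itemize}
These rules do not conflict, because $D=Q+3$ and $L>Q+1$.

The rational number $\Theta$ has polynomially many bits, so $X$ can be found by binary search. By~\eqref{eq:X}, we have $|ww'|\le(ng)^C$ for a constant $C$ that depends only on $\ell$. The whole construction takes polynomial time.

\subsection{Two Counting Lemmas}

Let $E(y,a)$ be the number of embeddings of $0^a$ into $0^y$.

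\begin{lemma}\label{lem:slots}
If $y\ge B$ and $a\le k$, then $E(y,a)\ge(y/2k)^a\ge1$. If $z_1,\ldots,z_r\ge B$ and $a_1+\cdots+a_r\le k$, then
\[
\frac12\prod_j\frac{z_j^{a_j}}{a_j!}\le\prod_jE(z_j,a_j)\le\prod_j\frac{z_j^{a_j}}{a_j!}.
\]
\end{lemma}

\begin{proof}
For $a\ge1$, we have $E(y,a)=\binom{y-\ell(a-1)}{a}$. This lies between $(y-(\ell+1)a)^a/a!$ and $y^a/a!$. The first claim follows from $(\ell+1)a\le y/2$ and $a!\le k^a$. For the second, the relative loss is at most $\sum_j(\ell+1)a_j^2/B\le1/8$ by Bernoulli's inequality.
\end{proof}

A \emph{spacer vector} assigns a number from $\Nz$ to each of the $(t+1)L$ spacer indices. Let $\kappa_s$ be the sum of its entries in spacer $s$. Its \emph{type} is the tuple
\[
(\kappa_0,\ \kappa_0+\kappa_1,\ \ldots,\ \kappa_0+\cdots+\kappa_{t-1})\bmod q\ \in(\mathbb Z/q\mathbb Z)^t .
\]
The next lemma, a standard application of roots of unity, says that the types are almost uniformly distributed.

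\begin{lemma}\label{lem:uniform}
Let $0\le h\le Q$. There are at most $2\Lambda_h$ spacer vectors with sum $h$. If $h\ge Q/2$, then the number of those with any prescribed type lies between $\Lambda_h/(2q^t)$ and $3\Lambda_h/q^t$.
\end{lemma}

\begin{proof}
The number of spacer vectors with given sums $\kappa_0,\ldots,\kappa_t$ of total $h$ is $\prod_s\binom{L+\kappa_s-1}{\kappa_s}$. This is $\prod_sL^{\kappa_s}/\kappa_s!$ times a factor between $1$ and $\exp(h^2/(2L))\le2$. Moreover, $\prod_sL^{\kappa_s}/\kappa_s!$ equals $\Lambda_h$ times the probability of the occupancy numbers $\kappa_0,\ldots,\kappa_t$ when $h$ balls are thrown independently and uniformly into $t+1$ bins. This proves the first claim.

Prescribing the type is the same as prescribing residues $r_0,\ldots,r_{t-1}$ of $\kappa_0,\ldots,\kappa_{t-1}$ modulo $q$. In the experiment with balls, this event has probability
\[
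q^{-t}\sum_{\omega_0,\ldots,\omega_{t-1}}\Bigl(\prod_s\omega_s^{-r_s}\Bigr)\Bigl(\frac{1+\omega_0+\cdots+\omega_{t-1}}{t+1}\Bigr)^h,
\]
where each $\omega_s$ ranges over the $q$-th roots of unity. The term in which all $\omega_s$ are $1$ equals $1$. In every other term, some $\omega_s$ satisfies $|1+\omega_s|\le2\cos(\pi/q)\le2-8/q^2$. For $h\ge Q/2$, the absolute value of such a term is therefore at most
\[
\exp\Bigl(-\frac{8h}{q^2(t+1)}\Bigr)\le\exp(-2tq).
\]
Since $q^t\exp(-2tq)\le1/2$, the probability lies between $1/(2q^t)$ and $3/(2q^t)$.
\end{proof}

\subsection{Patterns That Omit a One}

\begin{lemma}\label{lem:omit}
If $p\in\{0,1\}^k$ has fewer than $m$ ones, then $|w|_p\le|w'|_p$.
\end{lemma}

\begin{proof}
We may assume that $p$ has an embedding into $w$, and we fix one. Let $\xi_j=1$ if it uses the one of marker $j$, and let $\xi_j$ be the empty string otherwise. Let $a_j$ be the number of zeros that it uses in slot $j$ and, for $j<m$, in marker $j+1$. Then
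\[
p=0^{a_0}\,\xi_1\,0^{a_1}\cdots\xi_m\,0^{a_m}.
\]
For inactive $j$, we have $a_j\le2\ell$. So the $a_j$ with active $j$ sum to at least $k-(2\ell+1)m\ge k/2$.

Choose $r\in[m]$ such that $\xi_r$ is empty. If the $a_j$ with active $j\ge r$ sum to at least $k/4$, put $c=0$. Otherwise, the $a_j$ with active $j<r$ sum to at least $k/4$, and we put $c=Q+1$. Define
\[
\pi(j)=\begin{cases}j+c&\text{if $j<r$},\\ j+c-1&\text{if $j\ge r$}.\end{cases}
\]
We embed $p$ into $w'$ by placing $0^{a_j}$ in slot $\pi(j)$ and every non-empty $\xi_j$ on the one of marker $\pi(j)$. All these slots and markers exist, and they come in the right order. Only the blocks $0^{a_{r-1}}$ and $0^{a_r}$ share a slot.

If $c=0$, an active $j<r$ is sent to slot $j$, of length at least $B$, and an active $j\ge r$ to slot $j-1$, of length $H$. If $c=Q+1$, an active $j<r$ is sent to slot $j+Q+1$, of length $H$, and an active $j\ge r$ to slot $j+Q$, of length at least $B$. By Lemma~\ref{lem:slots}, each of these slots can accommodate the zeros that it receives. Every other slot receives at most $4\ell$ zeros and has length at least $b=4\ell(\ell+1)$, which also suffices.

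In both cases, at least $k/4$ zeros are placed in slots of length $H$. Lemma~\ref{lem:slots} now gives $|w'|_p\ge(H/2k)^{k/4}=|w|^k\ge|w|_p$.
\end{proof}

\subsection{Patterns That Use Every One}

A pattern with more than $m$ ones does not occur in $w$. So consider $p=0^{a_0}10^{a_1}\cdots10^{a_m}$ with $\sum_ja_j=Z$. Then $|w|_p=\prod_jE(x_j,a_j)$, which is positive if and only if $a_j=0$ for all inactive $j$. We call such patterns \emph{full} and write $a!=\prod_ja_j!$. By Lemma~\ref{lem:slots} and~\eqref{eq:X}, a full pattern satisfies
\begin{equation}\label{eq:w}
\frac{\Theta}{4\,a!}\le|w|_p\le\frac{\Theta}{a!}.
\end{equation}

An embedding of $p$ into $w'$ leaves the ones of exactly $Q$ markers unused. Its \emph{skip vector} is $d=(d_0,\ldots,d_m)$, where $d_j$ counts the unused markers between the images of the $j$-th and $(j+1)$-st one of $p$. Here $d_0$ counts those before the first image and $d_m$ those after the last. Let $c_j=d_0+\cdots+d_{j-1}$. The block $0^{a_j}$ is embedded into the slots $j+c_j,\ldots,j+c_j+d_j$ and the $d_j$ unused markers between them. Note that $0\le c_j\le c_j+d_j\le Q$. We write $\sigma_s=c_{j(s,1)}$ for the shift at the start of window $s$.

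For a full pattern and $s\in[t]$, define
\[
F_s(c)=\prod_{i=1}^n\theta(i,c)^{a_{j(s,i)}}
\qquad\text{and}\qquad
f_s=\frac1q\sum_{c=0}^{q-1}F_s(c).
\]
The function $F_s$ has period $q$.

\begin{lemma}\label{lem:lower}
Every full pattern satisfies
\[
|w'|_p\ge\frac{(3B)^Z\Lambda_Q}{4\,a!}\prod_{s=1}^tf_s>0.
\]
If there is no exact cover, then $|w'|_p\ge|w|_p$.
\end{lemma}

\begin{proof}
We count only the embeddings whose skip vector vanishes outside the spacers. Such a skip vector is a spacer vector with sum $Q$, and its type is $(\sigma_1,\ldots,\sigma_t)\bmod q$. The block $0^{a_0}$ goes to slot $0$, and the block $0^{a_j}$ with $j=j(s,i)$ goes to slot $j+\sigma_s$, which has length $3B\,\theta(i,\sigma_s)\ge B$. By Lemma~\ref{lem:slots}, there are at least
\[
\frac{(3B)^Z}{2\,a!}\prod_sF_s(\sigma_s)
\]
embeddings with this skip vector. By Lemma~\ref{lem:uniform}, every type occurs at least $\Lambda_Q/(2q^t)$ times. Summing over the types gives the first claim.

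Fix $s$, and let $\gamma_v=\sum_{i:\,v\in S_i}a_{j(s,i)}$ for $v\in U$. Then
\[
f_s=\frac1{2g}\sum_{v\in U}\varphi(\gamma_v),\qquad\text{where }\varphi(\gamma)=(4/3)^\gamma+(1/3)^\gamma .
\]
We have $\varphi(1)=5/3$, and $\varphi(\gamma)\ge17/9$ for all other $\gamma\in\Nz$. If all $\gamma_v$ were $1$, then the sets $S_i$ with $a_{j(s,i)}>0$ would form an exact cover. So if there is no exact cover, then
\[
f_s\ge\frac56+\frac1{9g}\ge\frac56\Bigl(1+\frac1{8g}\Bigr)
\]
for every $s$. Hence $|w'|_p\ge\Theta/a!$, and~\eqref{eq:w} completes the proof.
\end{proof}

For an exact cover, we need an upper bound, so we must account for all skip vectors.

\begin{lemma}\label{lem:upper}
If there is an exact cover, then some full pattern satisfies $|w|_p\ge2^{ng}\,|w'|_p$.
\end{lemma}

\begin{proof}
Let $\{S_i\mid i\in I\}$ be an exact cover. Put $a_{j(s,i)}=1$ for all $s\in[t]$ and $i\in I$, put $a_0=Z-t|I|\ge0$, and let all other $a_j$ be $0$. Then $a!=a_0!$. For every $c$, exactly one $i\in I$ has $\theta(i,c)\ne1$. So all $F_s$ equal the function $F$ with $F(c)=4/3$ for even $c$ and $F(c)=1/3$ for odd $c$. Its average is $5/6$.

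\emph{Embeddings with a given skip vector.} Fix $d$, and let $Y_j$ be the number of zeros of $w'$ available to the block $0^{a_j}$. There are at most
\[
\frac{Y_0^{a_0}}{a_0!}\prod_{s\in[t]}\prod_{i\in I}Y_{j(s,i)}
\]
embeddings with skip vector $d$. Slots $1,\ldots,Q$ have length $b$, so $Y_0\le3B+Q(b+2\ell)$. Since $kQ(b+2\ell)\le B$, this gives $Y_0^{a_0}\le2(3B)^{a_0}$.

Let $h_s$ be the sum of the entries of $d$ in window $s$. We claim that
\begin{equation}\label{eq:window}
\prod_{i\in I}Y_{j(s,i)}\le(3B)^{|I|}\,22^{h_s}\,F(\sigma_s).
\end{equation}
For $h_s=0$, this holds with equality. Let $h_s\ge1$, and consider $j=j(s,i)$ with $i\in I$. If $d_j\ge1$, then
\[
Y_j\le4B(d_j+1)+2\ell d_j\le3B\cdot4^{d_j}.
\]
If $d_j=0$, then $Y_j=3B\,\theta(i,c_j)$. Within the window, $c_j$ takes at most $h_s+1$ values, and for each value only one $i\in I$ has $\theta(i,c_j)\ne1$. So the product in~\eqref{eq:window} is at most $(3B)^{|I|}4^{h_s}(4/3)^{h_s+1}$. As $F\ge1/3$ and $h_s\ge1$, this proves~\eqref{eq:window}.

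Let $h$ be the sum of all entries of $d$ outside the spacers, including $d_0$. We have shown that the number of embeddings with skip vector $d$ is at most
\begin{equation}\label{eq:skip}
\frac{2(3B)^Z}{a_0!}\,22^h\prod_sF(\sigma_s).
\end{equation}

\emph{Summing over the spacers.} Fix the entries of $d$ outside the spacers. The remaining entries form a spacer vector with sum $Q-h$, and $(\sigma_1,\ldots,\sigma_t)\bmod q$ is its type plus a fixed tuple. If $h\le Q/2$, Lemma~\ref{lem:uniform} bounds the sum of $\prod_sF(\sigma_s)$ over these vectors by $3\Lambda_{Q-h}(5/6)^t$. If $h>Q/2$, the same lemma bounds it by $2\Lambda_{Q-h}(4/3)^t$, and $h\ge t$. In both cases, the sum is at most
\[
3\cdot2^h\Bigl(\frac56\Bigr)^t\Lambda_{Q-h}
\le3\cdot2^h\Bigl(\frac56\Bigr)^t\Lambda_Q\Bigl(\frac{Q}{(t+1)L}\Bigr)^h .
\]

\emph{Summing over the other entries.} There are $tnD+1\le(t+1)nD$ indices outside the spacers. So there are at most $((t+1)nD)^h$ ways to choose these entries with sum $h$. With~\eqref{eq:skip} and $L=88nDQ$, we obtain
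\[
|w'|_p\le\frac{6(3B)^Z\Lambda_Q}{a_0!}\Bigl(\frac56\Bigr)^t\sum_{h\ge0}\Bigl(\frac{44nDQ}{L}\Bigr)^h
=\frac{48\,\Theta}{a_0!}\Bigl(1+\frac1{8g}\Bigr)^{-t}.
\]
Finally, $(1+1/(8g))^t\ge2^{ng+8}$. Together with~\eqref{eq:w}, this gives
\[
|w|_p\ge\frac{2^{ng+8}}{192}\,|w'|_p\ge2^{ng}\,|w'|_p .\qedhere
\]
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}}

A pattern of length $k$ that occurs in $w$ either has fewer than $m$ ones or is full. So Lemmas~\ref{lem:omit} and~\ref{lem:lower} give properties 1 and 3 of Theorem~\ref{thm:main}. Since $|ww'|\le(ng)^C$, Lemma~\ref{lem:upper} and property 3 give property 2 with $\delta=1/C$.

For the corollary, take $\ell=0$. The theorem reduces the complement of \textsc{Exact Cover} to $\MCon$, which is in $\conp$. The maximum ratio is at most $1$ in one case and at least $2^{|ww'|^\delta}$ in the other. After decreasing $\delta$, an approximation algorithm would distinguish the two cases. \qed

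\section{Proof Details Omitted From Section~\ref{sec:fixed}}\label{app:fixed}

\subsection{Proof of Theorem~\ref{thm:bounded}}

Let $\alpha=\ell+1$ and $\beta=u+1$. Consecutive positions of an embedding differ by a \emph{step} in $[\alpha,\beta]$, and $1\le\alpha<\beta$. Let the formula have variables $v_1,\ldots,v_n$, and assume that no variable occurs twice in a clause.

\textbf{The Reduction.} Put $R=4\alpha\beta^2$, $K=2^{3R}$ and $k=n(R/\alpha+1)+1$. Note that $R$ and $K$ are constants. Define
\[
\core(R_1,\ldots,R_n)=0^{R_1}1^\beta0^{R_2}1^\beta\cdots1^\beta0^{R_n},
\qquad z=\core(R,\ldots,R),\qquad s=1^{\beta k}.
\]
For a clause $C$, let $T_C=s\,\core(R^C_1,\ldots,R^C_n)\,s$, where $R^C_i=R-\beta$ if $v_i\in C$, $R_i^C=R+\beta$ if $\neg v_i\in C$, and $R_i^C=R$ otherwise. The two strings are
\[
w=s\,z\,s\qquad\text{and}\qquad
w'=(s\,z\,0^{\beta k})\,(0^{\beta k}z\,s)\prod_C(T_C)^K .
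\]

All runs of $w$ and $w'$ have length at least $\beta$, so no step jumps over a run. Hence an embedding maps the runs of a pattern one-to-one into consecutive runs. Call a run of the pattern \emph{inner} if it is neither the first nor the last. If an inner run of length $a$ is mapped into a run of length $\rho$, then
\begin{equation}\label{eq:run}
(a-1)\alpha+1\le\rho\le(a+1)\beta-1 .
\end{equation}
In particular, $\rho<\beta k$.

\textbf{Satisfiable Formulas.} Fix a satisfying assignment. Let $a_i=R/\alpha$ if $v_i$ is true and $a_i=R/\beta$ otherwise. Let
\[
p=1^f\,0^{a_1}1\,0^{a_2}1\cdots0^{a_n}1,
\]
where $f\ge1$ is chosen so that $|p|=k$. To embed $p$ into $w$, let $1^f$ end at the last position of the first copy of $s$. Cross the $i$-th run of zeros with steps of size $R/a_i$, ending at its last position, and reach each subsequent one of $p$ with a step of size $\beta$. Thus $|w|_p>0$.

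Suppose that $p$ has an embedding into $w'$. Its $2n-1$ inner runs are mapped into consecutive runs of length less than $\beta k$. Each of the two displayed copies of $z$ in $w'$ provides only $2n-2$ such runs, because one of its outer runs merges with $0^{\beta k}$. So, for some clause $C$ and all $i$, the run $0^{a_i}$ is mapped into the $i$-th run of zeros of a copy of $T_C$.

Some literal of $C$ is true. If it is $v_i$, then $R_i^C=R-\beta<(a_i-1)\alpha+1$. If it is $\neg v_i$, then $R_i^C=R+\beta>(a_i+1)\beta-1$. Both contradict~\eqref{eq:run}. Hence $|w'|_p=0$.

\textbf{Unsatisfiable Formulas.} Let $p\in\{0,1\}^k$. The embeddings of $p$ into $w$ that avoid the last copy of $s$ are embeddings into $s\,z$. The others that avoid the first copy of $s$ are embeddings into $z\,s$. These two kinds are matched by embeddings into the two bracketed factors of $w'$. It remains to match the embeddings that meet both copies of $s$ by embeddings into one factor $(T_C)^K$.

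If there is such an embedding, then $p$ has exactly $n$ runs of zeros, all of them inner. Let their lengths be $a_1,\ldots,a_n$. Declare $v_i$ false if $(a_i-1)\alpha\le R-3\beta$, and true otherwise. This assignment depends only on $p$, and it falsifies some clause $C$.

Take an embedding that meets both copies of $s$, and a variable $v_i$ of $C$. Let $\Delta$ be the distance between the first and the last position used in the $i$-th run of zeros. Then
\[
(a_i-1)\alpha\le\Delta\le(a_i-1)\beta\qquad\text{and}\qquad R+1-2\beta\le\Delta\le R-1 .
\]
We change the length of this run to $R_i^C$ and keep these two positions at the same distances from the respective ends of the run. Their distance becomes $\Delta'=\Delta+R_i^C-R$.
\begin{itemize}
\item If $v_i\in C$, then $v_i$ is false, and $\Delta\ge\Delta'\ge R+1-3\beta>(a_i-1)\alpha$.
\item If $\neg v_i\in C$, then $v_i$ is true. Since $(R-3\beta)/\alpha\ge4\beta$, we have
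\[
(a_i-1)\beta>(R-3\beta)(1+1/\alpha)\ge R+\beta>\Delta'\ge\Delta .
\]
\end{itemize}
In both cases, $(a_i-1)\alpha\le\Delta'\le(a_i-1)\beta$. So $\Delta'$ is a sum of $a_i-1$ steps, and we can choose the intermediate positions anew.

Doing this for every variable of $C$ yields an embedding of $p$ into $T_C$. The original embedding is determined by the new one together with the positions that it used in at most three runs of length $R$. Hence the map is at most $K$-to-one, and the $K$ disjoint copies of $T_C$ provide enough embeddings. Thus $|w|_p\le|w'|_p$. \qed

\subsection{Proof of Theorem~\ref{thm:classification}}

\textbf{The Hard Cases.} Membership in $\conp$ was noted in the preliminaries. Theorem~\ref{thm:main} gives the hardness of $\MCon$ for $u=\infty$, and Theorem~\ref{thm:bounded} gives that of $\MCon$ and $\Con$ for $\ell<u<\infty$.

For $\Equ$, take $w,w',k$ from the preceding reduction and compare $w'w$ with $w'$. An embedding of a length-$k$ pattern spans at most $\beta k$ positions. If it crosses the boundary between $w'$ and $w$, it therefore lies in a factor $ss$, and the pattern is $1^k$, which occurs in $w'$. So $w'w$ and $w'$ contain the same length-$k$ patterns if and only if every such pattern of $w$ occurs in $w'$.

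\textbf{The Tractable Cases.} By~\cite[appendix \emph{Special Variants}]{DKMS}, $\MEqu$ is in $\pclass$ whenever the gap constraints are decidable in polynomial time. If $\ell=u$, an embedding is determined by its first position, so all embeddings can be listed.

If $u=\infty$, a pattern has an embedding if and only if the greedy procedure succeeds that always takes the leftmost admissible position. The state of this procedure is the last position used, or failure. Running it simultaneously on $w$ and $w'$ and counting the letters read gives a deterministic automaton with $O(k(|w|+1)(|w'|+1))$ states. Containment fails if and only if some state reachable after $k$ letters has failed in $w'$ but not in $w$. Equivalence consists of two such tests. \qed

\end{document}
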